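\documentclass{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}\newcommand{\fz}{\mathfrak z}\newcommand{\p}{\mathfrak p}
\newcommand{\TT}{\mathbb T}\newcommand{\Cp}{{\mathbb C_p}}\newcommand{\one}{\mathbf 1}
\newcommand{\Oh}{\hat{\mathcal O}}\newcommand{\BB}{\mathbb B_{\mathrm{dR}}}
\newcommand{\OB}{\mathcal O\mathbb B^+_{\mathrm{dR}}}\newcommand{\Bd}{B_{\mathrm{dR}}}
\newcommand{\la}{\mathrm{la}}\newcommand{\pk}{\mathrm{prok\acute et}}
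\newcommand{\Fl}{{\mathscr F\!l}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Fontaine operators and a change of lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiang's classicality theorem for the completed cohomology of Hilbert modular varieties in arbitrary regular weight. After translation to the trivial infinitesimal character, the period sheaf has a second $\Bd^+$-lattice, for which every weight behaves like parallel weight two. The relevant part of the Fontaine operator can then be read off from the Casimir operators modulo $t^2$. Neither a local model nor a plectic structure on the period sheaf is needed.
\end{abstract}
\maketitle

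\section{Introduction}

This note gives a new proof of the classicality theorem of \cite{JVin}.

Let $F$ be a totally real field of degree $d$, let $G=\mathrm{Res}_{F/\mathbb Q}\GL_2$, and let $L\subset\bar{\mathbb Q}_p$ be finite over $\mathbb Q_p$. Fix a neat tame level $K^p$, and write $\tilde H^i=\tilde H^i(K^p,L)$ for the completed cohomology of the Hilbert modular varieties. Choose a finite set $S$ of places containing $p$, $\infty$ and the primes where $F$ or $K^p$ ramifies. Let $\TT$ be the spherical Hecke algebra away from $S$, with coefficients in $L$.

\begin{thm}[{\cite[Theorem 1.1]{JVin}}]\label{main}
Let $\chi:\TT\to L$ be the character attached by the Eichler--Shimura relation to a continuous representation $\rho:\Gal_{F,S}\to\GL_2(L)$. Suppose that
\begin{enumerate}
\item $\tilde H^d[\chi]\neq0$;
\item $\rho$ is absolutely irreducible;
\item $\rho$ is de Rham above $p$, with distinct $\tau$-Hodge--Tate weights for each $\tau:F\hookrightarrow\bar{\mathbb Q}_p$.
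\end{enumerate}
Then $\chi$ is the system of eigenvalues of a Hilbert modular eigenform $f$, and $\rho\cong\rho_f$.
\end{thm}

There is no condition on $p$, and the weights need not be parallel. In particular the application to the Fontaine--Mazur conjecture in \cite[Theorem 1.2]{JVin} is unchanged.

The general strategy is due to Pan \cite{Pan2}. Let $\Sigma$ be the set of embeddings of $F$, let $n_\tau+1$ be the gap between the $\tau$-Hodge--Tate weights of $\rho$, and let $\theta$ generate the Lie algebra of the cyclotomic Galois group. Consider the part of the locally analytic period sheaf that has the infinitesimal character of $\rho$ and on which $\theta$ is nilpotent. It is built from $2^d$ sheaves indexed by the subsets $T\subset\Sigma$. Up to a shift, the $T$-th has $t$-adic degree
\[
m_T=\sum_{\tau\in T}(n_\tau+1).
\]
Since $\rho$ is de Rham, there is a cohomology class killed by the Fontaine operator $\theta$. One wants to deduce that its leading term is killed by $d$ differential operators, going from the piece $\emptyset$ to the pieces $\{\tau\}$. In parallel weight the singletons form one step of the filtration; this case was treated in \cite{JHMF}. In general they are interleaved with other pieces. In \cite{JVin} they are separated by a $\mathbb Z^\Sigma$-filtration and partial Fontaine operators, obtained from a Vinberg semigroup through a Cartesian diagram of analytic stacks.

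We change the filtration instead of refining it. Tensor with a representation $V$ of highest weight $(n_\tau)$ and pass to the trivial infinitesimal character. Besides a constant lattice $M$, the sheaf $V\otimes\BB$ contains the lattice $M_0$ of horizontal sections of the associated flat bundle. We will see that
\[
\text{the $T$-th piece has degree $m_T$ for $M$, and degree $|T|$ for $M_0$.}
\]
So all the singletons are visible in $M_0/t^2M_0$. There a short computation in $\mathfrak{sl}_2$ gives
\[
\theta=\sum_{\tau}\nabla_\tau\circ\bar d_\tau,
\]
where $\nabla$ is the Gauss--Manin connection and $\bar d$ is the differential along the flag variety (Theorem \ref{fontaine}). This replaces \S\S2--6 of \cite{JVin}.

\begin{rmk}[Inputs]
Besides Sen theory \cite{RC} and the Riemann--Hilbert correspondence \cite{DLLZ}, we quote the earlier results that \cite{JVin} also quotes. These are the structure of Hecke eigenspaces (Theorem \ref{eigen}) and the classicality of partial de Rham cohomology (Theorem \ref{partial}). They are deep, the proof of the second uses analytic stacks, and we do not reprove them. Neither involves the Fontaine operator, which was the obstacle in non-parallel weight \cite[Remark 1.1.3]{JHMF}. We use no result proved in \cite{JVin}, no earlier computation of a Fontaine operator, and not the parallel weight case of Theorem \ref{main}. We do not recover the plectic structure or the local model of \cite[Theorems 1.3 and 1.6]{JVin}.
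\end{rmk}

\begin{rmk}[Sources of ideas]
The lattice $M_0$ comes from \cite[\S7]{Sch}. For $(\varphi,\Gamma)$-modules, the link between translation functors and changes of lattice is due to Ding \cite{Ding} and Wu \cite{Wu}. Translation functors were applied to locally analytic sheaves on Shimura varieties in \cite{Su} and \cite{Pan3}. Identity \eqref{cas} plays the role of the Capelli identity in \cite{JVin}. The reduction to strongly irreducible $\rho$ and the final d\'evissage are those of \cite{JHMF}.
\end{rmk}

\subsection{Organization of the paper}
The algebraic lemmas are in \S\ref{s:alg}. In \S\ref{s:per} we describe the de Rham lattice to first order. In \S\ref{s:fon} we compare the two lattices and compute $\theta$. Theorem \ref{main} is proved in \S\ref{s:cl}.

\subsection{Convention}
We enlarge $L$ freely, so that $\Sigma=\mathrm{Hom}(F,L)$. Put $L_\infty=L(\mu_{p^\infty})$ and $\Gamma=\Gal(L_\infty/L)$, and normalize $\theta\in\Lie\Gamma$ by $\theta(t)=t$. For $T\subset\Sigma$, let $\one_T\in\mathbb Z^\Sigma$ be its indicator function. For $i\in\mathbb Z^\Sigma$, put $i_T=i\cdot\one_T$ and $|i|=\sum i_\tau$.

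All sheaves and global maps below are functorial in the tame level and the cone decomposition. We understand cohomology as the $K^p$-invariants of the colimit over both, so all induced maps are $\TT$-linear. For the sheaves in the quoted theorems this is the usual cohomology with its usual Hecke action.

\section{Some algebraic lemmas}\label{s:alg}

Let $\fg=\fz\oplus\bigoplus_{\tau\in\Sigma}\mathfrak{sl}_2$ over $L$, with $\fz$ central. Let $(e_\tau,h_\tau,f_\tau)$ be a standard triple in the $\tau$-th factor, and let $C_\tau=h_\tau^2+2e_\tau f_\tau+2f_\tau e_\tau$.

\subsection{The Casimir operator in a moving frame}
Let $R$ be a commutative $L$-algebra on which $\fg\oplus L\theta$ acts by derivations, and let $\cM$ be an $R$-module with a compatible action. For $x=(x_\tau)\in R^\Sigma$, the elements
\[
P_\tau=e_\tau,\qquad H_\tau=h_\tau+2x_\tau e_\tau,\qquad Q_\tau=f_\tau-x_\tau h_\tau-x_\tau^2e_\tau
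\]
of $R\otimes\fg$ act on $\cM$. They are the conjugates of the standard triple by $\exp(-x_\tau e_\tau)$. Call $x$ \emph{equivariant} if $Y(x_\tau)=\tr(Y_\tau Q_\tau)$ for all $Y\in\fg\oplus L\theta$, where $Y_\tau$ is the $\tau$-component of $Y$. That is, $e_\tau,h_\tau,f_\tau$ send $x_\tau$ to $1,-2x_\tau,-x_\tau^2$, and the other summands kill it. A \emph{weight} is a system of eigenvalues of the $H_\tau$.

\begin{lem}\label{frame}
If $x$ is equivariant, the operators $P_\tau,H_\tau,Q_\tau$ $(\tau\in\Sigma)$, $\fz$ and $\theta$ on $\cM$ commute, except that $[H_\tau,Q_\tau]=-2Q_\tau$. Moreover
\begin{equation}\label{cas}
C_\tau=H_\tau(H_\tau+2)+4Q_\tau P_\tau.
\end{equation}
\end{lem}
\begin{proof}
Drop $\tau$. The commutators follow from the Leibniz rule, using $P(x)=1$ and $H(x)=Q(x)=0$. Also $H^2=h^2+4xhe-4xe+4x^2e^2$ and $QP=fe-xhe-x^2e^2$. So the right side of \eqref{cas} is $h^2+2h+4fe=C$.
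\end{proof}

\begin{lem}\label{key}
Let $x$ be equivariant, and let $t\in R$ satisfy $t^2=0$, $\fg t=0$ and $\theta(t)=t$. Assume that $t:\cM/t\cM\to t\cM$ is bijective, that the $Q_\tau$ kill $\cM/t\cM$, and that $\theta=\frac12\sum H_\tau$ on $(\cM/t\cM)^{\fz=0}$. If $m\in\cM$ is killed by $\fz$, by all $C_\tau$ and by a power of $\theta$, then
\[
H_\tau m\in t\cM\quad\text{for all }\tau,\qquad\theta m=\sum_\tau Q_\tau P_\tau m.
\]
\end{lem}
\begin{proof}
Put $q_\tau=Q_\tau P_\tau m\in t\cM$. By \eqref{cas},
\begin{equation}\label{HH}
H_\tau(H_\tau+2)m=-4q_\tau.
\end{equation}
So $m\bmod t$ is a sum of vectors of weights $-2\cdot\one_T$, on which $\theta=-|T|$. As $\theta$ is nilpotent on $m$, only $T=\emptyset$ occurs. Hence $H_\tau m$ and $\theta m$ lie in $t\cM$. Since $Q_\tau$ kills $t\cM$, Lemma \ref{frame} shows that $q_\tau$ has weight $-2\cdot\one_\tau$.

By \eqref{HH} we can now write $m=\sum_T m^T$, where $m^T$ has generalized weight $-2\cdot\one_T$ and lies in $t\cM$ for $T\ne\emptyset$. On $(t\cM)^{\fz=0}$ we have $\theta=1+\frac12\sum H_\tau$. A $\theta$-nilpotent vector there of generalized weight $-2\cdot\one_T$ therefore vanishes unless $|T|=1$. This gives $\theta m^\emptyset=0$, and $m^T=0$ for $|T|\geq2$.

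Finally, the $\{\tau\}$-components of the equations \eqref{HH} give $H_\sigma m^{\{\tau\}}=0$ for $\sigma\ne\tau$, and $(H_\tau+2)m^{\{\tau\}}=2q_\tau$. Thus $\theta m^{\{\tau\}}=q_\tau$.
\end{proof}

\subsection{Two standard facts}

\begin{lem}\label{transl}
Let $\Pi\neq0$ be a $\fg$-module on which $C_\tau=n_\tau(n_\tau+2)$, with $n_\tau\in\mathbb Z_{\ge0}$. Then $\bigotimes_\tau\Sym^{n_\tau}\otimes\,\Pi$ contains a non-zero vector killed by all $C_\tau$.
\end{lem}
\begin{proof}
Treat one factor at a time, and assume $n\ge1$. On $\mathrm{Std}\otimes\Pi$ we have $C=n(n+2)+3+2J$, where $J=\left(\begin{smallmatrix}h&2f\\2e&-h\end{smallmatrix}\right)$ satisfies $(J+1)^2=(n+1)^2$. As $J$ is not scalar, $\mathrm{Std}\otimes\Pi$ is the sum of two non-zero modules with parameters $n\pm1$. By iteration, $C$ has a kernel on $\mathrm{Std}^{\otimes n}\otimes\Pi$ and is invertible on $\mathrm{Std}^{\otimes j}\otimes\Pi$ for $j<n$. The kernel therefore lies in $\Sym^n\otimes\,\Pi$.
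\end{proof}

\begin{lem}\label{baire}
Let $\TT$ act by bounded operators on an $L$-Banach space $U$. If $U_\p=0$ for a prime $\p$, then a single element of $\TT\setminus\p$ kills $U$.
\end{lem}
\begin{proof}
This is the usual argument for locally linearly dependent operators. Write $\TT$ as a countable union of finite-dimensional subspaces $\TT_j$. The function $v\mapsto\dim\TT_jv$ attains its maximum on a dense open set, so by Baire's theorem some $v$ maximizes it for all $j$. Choose $s\in\TT_j\setminus\p$ with $sv=0$. For $u\in U$ we have $su\in\TT_jv$, since otherwise $\dim\TT_j(v+\epsilon u)>\dim\TT_jv$ for small $\epsilon\ne0$. Hence $s^2U=0$.
\end{proof}

\section{Period sheaves on Hilbert modular varieties}\label{s:per}

\subsection{Set-up}
Let $X$ be the limit, over $K_p$ and $a$, of the toroidal compactifications of level $K^pK_p$ over $L(\mu_{p^a})$, taken in the pro-Kummer \'etale site. Let $X_\Cp$ be the analogous limit over $\Cp$. We take $L$ so large that $\Gal_{L_\infty}$ acts trivially on $\pi_0(X_\Cp)$. From now on $\fg$ is the Lie algebra of the Galois group of the tower $X_\Cp$, tensored with $L$.

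For a pro-Kummer \'etale sheaf of Banach spaces $\mathbb F$, let $\mathbb F^\la$ be the sheaf on $|X|$ of sections that are locally analytic for $K_p\times\Gamma$. Put
\[
\cA=\Oh^\la,\qquad\cB^+=\varprojlim_a(\BB^+/t^a)^\la,\qquad\cB=\cB^+[1/t].
\]
A section is \emph{smooth} if an open subgroup of $K_p\times\Gamma$ fixes it. The smooth sections of $\cA$ are the functions of finite level.

The Hodge--Tate map has target $\Fl=\prod_\tau\mathbb P^1$. Locally on $X$, choose the triples so that its $\tau$-th component avoids the zero of $e_\tau$. Suitable affine coordinates then pull back to an equivariant tuple $x\in\cA^\Sigma$. Write $\Omega^1=\bigoplus\Omega_\tau$ for the logarithmic differentials at finite level, decomposed by the Kodaira--Spencer isomorphism, and write $\Omega^1_\Fl=\bigoplus\bar\Omega_\tau$. Bundles of finite level are tensored with $\cA$ over the smooth functions, and bundles on $\Fl$ over $\mathcal O_\Fl$.

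\begin{thm}[{\cite[\S6, in particular Theorems 6.2.6 and 6.3.6]{RC}, extending \cite{Pan1}}]\label{sen}\leavevmode
\begin{enumerate}
\item For $U$ in a basis of $|X|$, the derived locally analytic vectors of $R\Gamma_\pk(U,\Oh)$ are concentrated in degree $0$.
\item The $Q_\tau$ kill $\cA$, and $\theta$ acts on $\cA$ as an element of $\fz+\sum LH_\tau$.
\item $H^i_\pk(X_\Cp,\BB^+/t^a)=\tilde H^i\hat\otimes_L\Bd^+/t^a$.
\end{enumerate}
\end{thm}

Parts (1) and (2) combine geometric and arithmetic Sen theory. Part (3) is the primitive comparison theorem for $a=1$, and follows from it by induction.

By (1), $(-)^\la$ is exact on successive extensions of sheaves $\cW\otimes\Oh(j)$ with $\cW$ a bundle of finite level. For such a sheaf $\mathbb F$, the complex $R\Gamma(|X|,\mathbb F^\la)$ computes the derived locally analytic vectors of $R\Gamma_\pk(X,\mathbb F)$. In particular $\cB^+/t=\cA$.

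By (2), the operators $H_\tau$ on $\cA$ do not depend on the triples and commute with $\fg$; they give the horizontal action. Let $\cA^0\subset\cA$ be the joint kernel of $\fz$ and the $H_\tau$.

\subsection{The de Rham lattice}
Let $G^c$ be the quotient of $G$ by the norm one subgroup of its centre. Let $W$ be an irreducible algebraic representation of $G^c$, with restriction $\bigotimes\Sym^{n_\tau}$ to $\mathrm{SL}_2^\Sigma$ and lowest weight vector $v$. The associated logarithmic flat bundle $(\cW,\nabla)$ has a Hodge filtration for each $\tau$. The joint graded pieces are line bundles $\gr^i\cW$ with $0\le i_\tau\le n_\tau$, numbered so that $\gr^0\cW$ is a quotient of $\cW$.

Let $\OB$ be the logarithmic period sheaf of \cite{DLLZ}. By the Riemann--Hilbert correspondence proved there, $(\cW\otimes\OB)^{\nabla=0}$ is a $\BB^+$-lattice in $W\otimes\BB$ with reduction $\cW\otimes\Oh$. Its position relative to $W\otimes\BB^+$ induces the Hodge and Hodge--Tate filtrations \cite[\S7]{Sch}. Since the Hodge cocharacter is minuscule, the lattice is determined by the Hodge--Tate map (\cite[\S3.4]{CS}, \cite[\S4]{RC}). On locally analytic vectors this reads as follows.

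\begin{thm}\label{RH}
There is a $\cB^+$-lattice $M_0(W)\subset W\otimes\cB$, stable under $\theta$ and the diagonal action of $\fg$, with the following properties.
\begin{enumerate}
\item Equivariantly, $M_0(W)/t=\cW\otimes\cA$, and $M_0(W)/t^2$ embeds in the horizontal sections of $\cW\otimes(\OB/\Fil^2)^\la$.
\item There is $c\in\mathbb Z$ such that, for any local lift $\tilde x\in(\cB^+)^\Sigma$ of $x$, the elements
\[
t^{c+|i|}v_i,\qquad v_i=\prod_\tau\exp(-\tilde x_\tau e_\tau)e_\tau^{i_\tau}\cdot v\quad(0\le i_\tau\le n_\tau),
\]
form a basis of $M_0(W)$. Modulo $t$ this basis is adapted to the Hodge filtrations, and its $i$-th member generates $\gr^i\cW\otimes\cA$.
\end{enumerate}
\end{thm}

We form $P_\tau,H_\tau,Q_\tau\in\cB^+\otimes\fg$ using $\tilde x$. By (1), $Q_\tau M_0(W)\subset tM_0(W)$. For the adjoint representation $\mathrm{ad}_\tau$ on the $\tau$-th copy of $\mathfrak{sl}_2$, (2) says that $M_0(\mathrm{ad}_\tau)$ has basis $t^{-1}Q_\tau,\,H_\tau,\,tP_\tau$.

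\begin{lem}\label{lift}
Locally, $\tilde x$ can be chosen to be equivariant modulo $t^2$.
\end{lem}
\begin{proof}
Fix $\tau$ and drop it from the notation. Take a smooth section of the adjoint bundle generating $\gr^0$, and lift it to $\eta=at^{-1}Q+bH+b'tP\in M_0(\mathrm{ad})$. Then $a$ is a unit. Replacing $\tilde x$ by $\tilde x+t\gamma$ replaces $b$ by $b+a\gamma$, so we may assume $b=0$.

Let $Y\in\fg\oplus L\theta$. The diagonal action sends the section $Q$ to $[Y_\tau,Q]-Y(\tilde x)H$, and the $H$-coordinate of $[Y_\tau,Q]$ is $\tr(Y_\tau Q)$. So the $H$-coordinate of $Y\eta$ is $at^{-1}(\tr(Y_\tau Q)-Y(\tilde x))$ modulo $t$. It is divisible by $t$, because $Y\eta\in tM_0(\mathrm{ad})$ by smoothness.
\end{proof}

\begin{lem}\label{KS}
Locally there are generators $\xi_\tau$ of $\Omega_\tau^\vee\otimes\cA$ with the following properties.
\begin{enumerate}
\item If the reduction $\bar m$ of $m\in M_0(W)$ is smooth, then $Q_\tau m=t\nabla_{\xi_\tau}\bar m$ in $M_0(W)/t^2$.
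\item If $\alpha$ is a smooth generator of $\Omega_\tau$, the unit $u_\tau=\langle\xi_\tau,\alpha\rangle$ has weight $-2\cdot\one_\tau$, is killed by $\fz$ and all $P_\sigma$, and satisfies $\theta u_\tau=-u_\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the Faltings extension
\[
0\to t\cA\to(\gr^1\OB)^\la\xrightarrow{\nabla}\Omega^1\otimes\cA\to0.
\]
The operator $Q_\tau$ is $\cA$-linear and kills both ends. So it has the form $y\mapsto-t\langle\xi_\tau,\nabla y\rangle$ for a unique $\xi_\tau\in(\Omega^1)^\vee\otimes\cA$. For (1), regard $\bar m$ as a section of $\cW\otimes\OB/\Fil^2$ killed by $\fg$. Then $m-\bar m$ lies in $\cW\otimes\gr^1\OB$ and has image $-\nabla\bar m$. Hence $Q_\tau m=Q_\tau(m-\bar m)=t\nabla_{\xi_\tau}\bar m$.

Apply this to $m=atP_\sigma\in M_0(\mathrm{ad}_\sigma)$, with the unit $a$ chosen so that $\bar m$ is smooth. Modulo the Hodge line spanned by $\bar m$, we get $\nabla_{\xi_\tau}\bar m=-\delta_{\sigma\tau}aH_\sigma$. By the Kodaira--Spencer isomorphism, $\xi_\tau$ generates $\Omega_\tau^\vee\otimes\cA$.

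For (2), choose $y$ with $\nabla y=\alpha$, so that $tu_\tau=-Q_\tau y$. Both $\fg y$ and $\theta y$ lie in $t\cA$, which $Q_\tau$ kills. The claims now follow from the commutation rules of Lemma \ref{frame}.
\end{proof}

Evaluating Theorem \ref{sen}(2) on the $u_\tau$, we find
\begin{equation}\label{theta}
\theta=\tfrac12\sum_\tau H_\tau\quad\text{on }\cA^{\fz=0}.
\end{equation}
The subsheaf of $\cA^{\fz=0}$ of weight $-2\cdot\one_T$ is $u_T\cA^0$, where $u_T=\prod_{\tau\in T}u_\tau$. We obtain isomorphisms
\begin{equation}\label{iota}
\Omega_\tau\otimes\cA^0\otimes\bar\Omega_\tau\cong t\,u_\tau\cA^0,\qquad\alpha\otimes\varphi\otimes dx_\tau\mapsto t\langle\xi_\tau,\alpha\rangle\varphi.
\end{equation}
They are independent of choices: $\xi_\tau$ depends linearly on $Q_\tau$, and the trace form identifies $Q_\tau$ with $dx_\tau$.

The next lemma is known in various forms. We recall the argument, which is that of \cite{BC} and \cite[\S4.3]{Pan1}.

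\begin{lem}\label{taylor}\leavevmode
\begin{enumerate}
\item Locally, every section of $\cA^0$ is a convergent series $\sum a_k(x-x')^k$ with $a_k$ and $x'$ smooth.
\item The Koszul complex of $(\fz,(C_\tau)_\tau)$ on $\cA$ is a resolution of $\bigoplus_Tu_T\cA^0$.
\end{enumerate}
\end{lem}
\begin{proof}
By the Ax--Sen--Tate theorem, a section of $\cA$ can be approximated to any precision by a smooth one, on a small enough neighbourhood of a given point. Moreover its analytic norm for a small enough open subgroup of $K_p\times\Gamma$ equals its supremum norm \cite[\S2]{BC}.

Let $(\partial_j)$ list the $P_\tau$, the $H_\tau$ and a basis of $\fz$. There are local sections $y_j$ with $\partial_iy_j=\delta_{ij}$. Namely, take the $x_\tau$, the functions $-\frac12\log(u_\tau/u'_\tau)$ with $u'_\tau$ smooth and close to $u_\tau$, and coordinates on $\pi_0(X_\Cp)$. This last space is a $p$-adic manifold on which $K_p$ acts through the determinant, and its tangent spaces are identified with $\fz$.

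For a section $\varphi$ of $\cA$, the analytic norms of the $\partial^k\varphi$ grow at most geometrically, and they do not increase when the open set and the group shrink. After shrinking both, choose smooth $y'_j$ with $y_j-y_j'$ sufficiently small. Then the series
\[
a_k=\frac1{k!}\sum_l\frac{(y'-y)^l}{l!}\,\partial^{k+l}\varphi,\qquad\varphi=\sum_ka_k(y-y')^k
\]
converge geometrically. The $a_k$ are killed by all $\partial_j$, hence by $\fg$ and $\theta$, so they are smooth. This proves (1).

Termwise integration shows that the Koszul complex of $(\fz,(H_\tau))$ resolves $\cA^0$. Multiplying by $u_T$ gives the same statement in weight $-2\cdot\one_T$. Since $C_\tau=H_\tau(H_\tau+2)$ on $\cA$, (2) follows from the Chinese remainder theorem.
\end{proof}

\section{Fontaine operators}\label{s:fon}

Fix an irreducible algebraic representation $V$ of $G^c$, with $n=(n_\tau)$, $\cV$, $c$ and $v_i$ as in \S\ref{s:per}.

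\subsection{Differential operators}
Let $\mathcal O^{\la,0}$ be the sheaf on $X_\Cp$ of $K_p$-locally analytic functions killed by $\fz$ and the $H_\tau$. Logarithmic differential operators at finite level extend continuously and $\mathcal O_\Fl$-linearly to tensor products with $\mathcal O^{\la,0}$. Differential operators on $\Fl$ extend continuously and linearly over the smooth functions, and the two kinds commute (\cite{Pan2}, \cite[\S1.4]{JDiff}). Being Galois equivariant, they restrict to $\cA^0$. Write $\nabla_\tau$ and $\bar d_\tau$ for the $\tau$-components of $\nabla$ and of the differential of $\Fl$. By Lemma \ref{taylor}(1), $\bar d_\tau\varphi=P_\tau\varphi\otimes dx_\tau$ on $\cA^0$.

We recall the dual BGG operators $D_\tau$; see \cite[\S2]{TX}. Let $\cV_\tau$ be the quotient of $\cV$ with graded pieces $\gr^{a\one_\tau}\cV$, $0\le a\le n_\tau$. It inherits $\nabla_\tau$, and by Kodaira--Spencer
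\[
\cV_\tau\otimes\Omega_\tau=\nabla_\tau(\Fil^1\cV_\tau)\oplus(\gr^{n_\tau\one_\tau}\cV\otimes\Omega_\tau).
\]
Projection to the second summand defines a differential operator $b_\tau$ on $\cV\otimes\Omega_\tau$, and $D_\tau$ is defined on $\gr^0\cV$ by
\begin{equation}\label{bgg}
b_\tau\circ\nabla_\tau=D_\tau\circ\mathrm{pr},\qquad\mathrm{pr}:\cV\to\gr^0\cV.
\end{equation}
The other arrows of the dual BGG complex in the direction $\tau$ are also denoted $D_\tau$. For $A,B\subset\Sigma$ put
\[
\cK^{A,B}=\gr^{n_A}\cV\otimes\bigotimes_{\tau\in A}\Omega_\tau\otimes\cA^0\otimes\bigotimes_{\tau\in B}\bar\Omega_\tau,\qquad\cK^T=\cK^{T,T}.
\]
The operator $D_\tau$ adds $\tau$ to $A$, the operator $\bar d_\tau$ adds $\tau$ to $B$, and they all commute. Put
\[
N_\tau=D_\tau\circ\bar d_\tau:\cK^T\to\cK^{T\cup\{\tau\}}\qquad(\tau\notin T).
\]
A subscript $\Cp$ will indicate that $\cA^0$ is replaced by $\mathcal O^{\la,0}$.

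\subsection{Comparison of two lattices}
Put $M=t^cV\otimes\cB^+$ and $M_0=M_0(V)$, so that $t^{|n|}M\subset M_0\subset M$. On $V\otimes\cB$, unadorned operators refer to the diagonal action of $\fg$. A superscript $V$ refers to the action on $V$, and a prime to the action on $\cB$. The operators $\fz,C_\tau,C'_\tau,\theta$ commute and preserve $M$.

\begin{lem}
These operators also preserve $M_0$.
\end{lem}
\begin{proof}
Only $C'_\tau$ needs an argument. Drop $\tau$. The Casimir tensor is invariant under conjugation, so
\[
C'=C+C^V-2(H^VH+2Q^VP+2P^VQ).
\]
Here $C^V$ is a scalar, and $C,H,P,t^{-1}Q$ preserve $M_0$. So do $H^V,Q^V,tP^V$, by Theorem \ref{RH}(2).
\end{proof}

If these operators act on a sheaf or vector space $\cF$, let $\cF^\flat$ be the joint kernel of $\fz$ and the $C_\tau$. Let $\cF^\natural\subset\cF^\flat$ be the part on which $\theta$ and all $C'_\tau-n_\tau(n_\tau+2)$ are nilpotent.

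\begin{prop}\label{pieces}
Consider quotients $\cF=\Lambda/\Lambda'$, where $\Lambda'\subset\Lambda$ are among the lattices $t^aM$ and $t^aM_0$, $a\in\mathbb Z$.
\begin{enumerate}
\item The Koszul complex of $(\fz,(C_\tau))$ on $\cF$ resolves $\cF^\flat$, and $\cF^\natural$ is the direct summand cut out by a polynomial in $\theta$ and the $C'_\tau$. In particular $\natural$ is exact on these sheaves.
\item $(t^jM/t^{j+1}M)^\natural\cong\bigoplus_{m_T=j}\cK^T$ for all $j\in\mathbb Z$.
\item $(M/M_0)^\natural=(tM/tM_0)^\natural=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Filter by the $t^aM$ and the $t^aM_0$ simultaneously. Compatibly with all the operators, $\cF$ becomes a finite successive extension of sheaves
\[
\cG_{i,j}=t^{c+j}v_i\cdot\cA\cong t^{j-|i|}\gr^i\cV\otimes\cA.
\]
The sheaf $\cG_{i,j}$ has degree $j$ for $M$ and degree $j-|i|$ for $M_0$. On it $Q_\tau=Q'_\tau=0$ and $H^V_\tau=2i_\tau-n_\tau$, so
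\[
C_\tau=H_\tau(H_\tau+2),\qquad C'_\tau=H'_\tau(H'_\tau+2),\qquad H'_\tau=H_\tau+n_\tau-2i_\tau.
\]
As a $\fg$-module, $\cG_{i,j}$ is locally $\cA$. By Lemma \ref{taylor}(2), its Koszul complex resolves the sum of the weight spaces $-2\cdot\one_T$ in $\cG_{i,j}^{\fz=0}$. On the $T$-th of these, each $C'_\tau$ is a scalar and $\theta=j-|i|-|T|$ by \eqref{theta}. This proves (1).

On this weight space, $C'_\tau=n_\tau(n_\tau+2)$ means $H'_\tau\in\{n_\tau,-n_\tau-2\}$. Since $0\le i_\tau\le n_\tau$, this holds for all $\tau$ exactly when $i=n_T$. Then $\theta=0$ exactly when $j=|n_T|+|T|=m_T$. So each $T$ contributes just one piece to $\natural$, and it is $\cK^T$ by \eqref{iota}. It has degree $m_T$ for $M$ and degree $|T|$ for $M_0$.

Now (3) follows: no piece has negative degree for $M_0$, and the piece of degree $0$ for $M_0$ has degree $0$ for $M$. For (2), note that the $H'_\tau$ act on $(t^jM/t^{j+1}M)^\natural$. Their eigenvalues on $\cK^T$ determine $T$, so the sum is direct.
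\end{proof}

\subsection{The Fontaine operator}
Put $\ell=|n|+2$, $\cE=(M/t^\ell M)^\natural$ and $\cE^1=(tM/t^\ell M)^\natural$. Proposition \ref{pieces} gives an exact sequence
\begin{equation}\label{ses}
0\to\cE^1\to\cE\xrightarrow{\ \pi\ }\cK^\emptyset\to0.
\end{equation}
As $\theta$ kills $\cK^\emptyset$, it maps $\cE$ to $\cE^1$.

\begin{thm}\label{fontaine}
For each $\tau$ there is a natural map $\beta_\tau:\cE^1\to\cK^{\{\tau\}}$ with $\beta_\tau\circ\theta=N_\tau\circ\pi$.
\end{thm}
\begin{proof}
By Proposition \ref{pieces}(3), $\cE=(M_0/t^\ell M)^\natural$ and $\cE^1=(tM_0/t^\ell M)^\natural$. Since $t^\ell M\subset t^2M_0$, we may reduce modulo $t^2M_0$. Define $\beta_\tau$ as the composite
\[
\cE^1\to(tM_0/t^2M_0)^\flat=\bigoplus_T\cV\otimes t\,u_T\cA^0\to\cV\otimes\Omega_\tau\otimes\cA^0\otimes\bar\Omega_\tau\xrightarrow{b_\tau}\cK^{\{\tau\}},
\]
where the middle arrow is the projection to $T=\{\tau\}$ followed by \eqref{iota}.

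The identity can be checked locally, so choose $\tilde x$ as in Lemma \ref{lift}. Let $m\in\cE$ have reduction $\bar m\in M_0/tM_0$; then $\pi(m)=\mathrm{pr}(\bar m)$. By Theorem \ref{RH}(1) and \eqref{theta}, Lemma \ref{key} applies to $R=\cB^+/t^2$ and $\cM=M_0/t^2M_0$. It gives
\[
\bar m\in\cV\otimes\cA^0,\qquad\theta m\equiv\sum_\tau Q_\tau P_\tau m\pmod{t^2M_0}.
\]
The operator $t^{-1}Q_\tau$ induces an endomorphism of $M_0/tM_0=\cV\otimes\cA$, which is continuous by the open mapping theorem for LB-spaces. It commutes with multiplication by $x_\sigma$, because $Q_\tau(\tilde x_\sigma)\equiv0\pmod{t^2}$. On smooth sections it equals $\nabla_{\xi_\tau}$, by Lemma \ref{KS}(1). By Lemma \ref{taylor}(1) it equals $\nabla_{\xi_\tau}$ on all of $\cV\otimes\cA^0$. Hence, under \eqref{iota},
\[
\theta m\equiv\sum_\tau t\nabla_{\xi_\tau}(P_\tau\bar m)=\sum_\tau\nabla_\tau\bar d_\tau\bar m\pmod{t^2M_0}.
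\]
Applying $\beta_\tau$ and \eqref{bgg} gives $\beta_\tau\theta m=D_\tau\bar d_\tau\mathrm{pr}(\bar m)$.
\end{proof}

\section{Classicality for Hilbert modular forms}\label{s:cl}

Let $\rho$ and $\chi$ be as in Theorem \ref{main}, let $\p=\ker\chi$, and let $n_\tau+1$ be the gap between the $\tau$-Hodge--Tate weights. Call $\rho$ \emph{strongly irreducible} if it stays absolutely irreducible on every open subgroup. We quote two results.

\begin{thm}\label{eigen}
Assume that $\rho$ is strongly irreducible, and let $r$ be its tensor induction to $\Gal_{\mathbb Q}$.
\begin{enumerate}
\item $\tilde H^i_\p=0$ for $i<d$.
\item Over $\bar{\mathbb Q}_p$, there is a $\Gal_{\mathbb Q}\times G(\mathbb Q_p)$-equivariant isomorphism $\tilde H^d[\chi]^\la\cong r\otimes\Pi$ for some representation $\Pi$ of $G(\mathbb Q_p)$. Here $\la$ refers to $G(\mathbb Q_p)$.
\item $\tilde H^d[\chi]^\la$ has the infinitesimal character of $V^\vee$, for an irreducible algebraic representation $V$ of $G^c$ with restriction $\bigotimes\Sym^{n_\tau}$ to $\mathrm{SL}_2^\Sigma$.
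\end{enumerate}
\end{thm}

Parts (1) and (2) are \cite[Theorem 1.1]{JP}. Part (3) is the compatibility of infinitesimal characters with Hodge--Tate weights from \cite{JHMF}, in the form quoted in Step 4 of the proof of \cite[Theorem 7.2]{JVin}. We apply \S\ref{s:fon} to this $V$.

\begin{thm}[\cite{JHMF}]\label{partial}
For $I\subset\Sigma$, let $\mathrm{dR}_I$ be the total complex of the cube $(\cK_\Cp^{A,B})_{A\subset I\subset B}$, with arrows $D_\tau$ for $\tau\in I$ and $\bar d_\tau$ for $\tau\notin I$. If $R\Gamma(X_\Cp,\mathrm{dR}_I)_\p\ne0$, then $\chi$ is the system of eigenvalues of a Hilbert modular eigenform of regular weight.
\end{thm}

This is the classicality of the partial de Rham complexes $\mathrm{dR}_{I,I^c}$, introduced in \cite[\S1.2.3]{JHMF}. The general statement, which allows independent weights on the Shimura variety and on $\Fl$, is recalled in the proof of \cite[Theorem 7.4]{JVin}. In that notation our weight is $(-n_\tau)_\tau$ on the Shimura variety and $2\cdot\one_I$ on $\Fl$.

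\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\rho$ is not strongly irreducible. The identity component of the Zariski closure of its image is then a torus, and it is not scalar because the weights are regular. So $\rho$ is induced from a character of a quadratic extension of $F$. This character is de Rham, hence comes from an algebraic Hecke character, and regularity forces the extension to be CM. The associated theta series is the required form.

From now on $\rho$ is strongly irreducible. We write $H^i(-)$ for cohomology on $|X|$.

\smallskip
[\emph{\textbf{Step 1}: Cohomology in degrees $\le d$.}]
Let $\cF=t^aM/t^bM$. By Theorem \ref{sen}, $R\Gamma(\cF)$ is obtained by applying the derived functor of $(-)^{\Gal_{L_\infty},\la}$ to a complex with cohomology groups
\[
U^i=V\otimes\tilde H^i\hat\otimes_L\,t^{a+c}\Bd^+/t^{b+c}\Bd^+.
\]
By Theorem \ref{eigen}(1) and Lemma \ref{baire}, one element of $\TT\setminus\p$ kills all $U^i$ with $i<d$. So $H^i(\cF)_\p$ vanishes for $i<d$, and equals $((U^d)^{\Gal_{L_\infty},\la})_\p$ for $i=d$. The Koszul resolution of Proposition \ref{pieces}(1) then gives
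\begin{equation}\label{coh}
H^i(\cF^\natural)_\p=0\quad(i<d),\qquad H^d(\cF^\natural)_\p=\bigl(((U^d)^{\Gal_{L_\infty},\la})_\p\bigr)^\natural.
\end{equation}
By Proposition \ref{pieces}(2), it follows that
\begin{equation}\label{van}
H^i(\cK^T)_\p=0\qquad\text{for all $T$ and all }i<d.
\end{equation}

\smallskip
[\emph{\textbf{Step 2}: A de Rham class.}]
The admissible Banach representation $\tilde H^d[\chi]$ is non-zero, so it has non-zero locally analytic vectors \cite{ST}. Thus $\Pi\ne0$, and Lemma \ref{transl} gives $(V\otimes\Pi)^\flat\neq0$. After enlarging $L$, we get a Galois equivariant injection
\[
r\hookrightarrow(V\otimes\tilde H^d[\chi]^\la)^\flat,
\]
and $C'_\tau=n_\tau(n_\tau+2)$ on the target.

The restriction of $r$ to $\Gal_L$ is the tensor product of the $\tau$-conjugates of $\rho$, so it is de Rham. The largest and smallest filtration jumps of $\mathsf D=(r\otimes_L\Bd)^{\Gal_L}$ therefore differ by $\sum(n_\tau+1)=m_\Sigma$.

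A non-zero $\chi$-eigenvector survives localization at $\p$. So by \eqref{coh}, $\gr^{c+j}\mathsf D$ injects into $H^d((t^jM/t^{j+1}M)^\natural)_\p$. This group vanishes unless $0\le j\le m_\Sigma$, by Proposition \ref{pieces}(2). Hence the smallest jump of $\mathsf D$ is exactly $c$.

By \eqref{coh} again, an element of $\mathsf D\setminus\Fil^{c+1}\mathsf D$ defines a class $\tilde z\in H^d(\cE)_\p$ with $\theta\tilde z=0$. Its leading term $z=\pi(\tilde z)\in H^d(\cK^\emptyset)_\p$ has non-zero image in $(V\otimes\tilde H^d\hat\otimes_L\Cp(c))_\p$. The map to this space factors through $H^d(X_\Cp,\cK^\emptyset_\Cp)_\p$, so $z$ is non-zero there as well.

\smallskip
[\emph{\textbf{Step 3}: The $N_\tau$ kill $z$.}]
By \eqref{ses} and \eqref{van}, $H^d(\cE^1)_\p\to H^d(\cE)_\p$ is injective. So $\theta\tilde z$ is already zero in $H^d(\cE^1)_\p$. Theorem \ref{fontaine} gives $N_\tau z=\beta_\tau\theta\tilde z=0$ for every $\tau$.

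\smallskip
[\emph{\textbf{Step 4}: Conclusion.}]
Let $\cK^\bullet$ be the total complex of the cube $(\cK^T,N_\tau)$. In its hypercohomology spectral sequence localized at $\p$, the first differential kills $z$ by Step 3, and the higher ones kill $z$ by \eqref{van}. So $z$ lifts to $H^d(\cK^\bullet)_\p$. By the end of Step 2, the lift has non-zero image in $H^d(X_\Cp,\cK_\Cp^\bullet)_\p$.

For maps $\cF_0\xrightarrow{a}\cF_1\xrightarrow{b}\cF_2$, the two-term complex $[ba]$ is functorially quasi-isomorphic to
\[
\cF_0\oplus\cF_1\to\cF_1\oplus\cF_2,\qquad(u,v)\mapsto(au-v,\,bv),
\]
which has subcomplex $[a]$ with quotient $[b]$. Apply this to $N_\tau=D_\tau\circ\bar d_\tau$ for each $\tau$ in turn. It shows that $\cK^\bullet_\Cp$ is quasi-isomorphic to a successive extension of the complexes $\mathrm{dR}_I$. Hence $R\Gamma(X_\Cp,\mathrm{dR}_I)_\p\ne0$ for some $I$.

By Theorem \ref{partial}, $\chi$ comes from an eigenform $f$. Chebotarev's theorem gives $\rho\cong\rho_f$, and comparing Hodge--Tate weights shows that $f$ has weight $(n_\tau+2)_\tau$.
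\end{proof}

\begin{thebibliography}{DLLZ23}
\bibitem[BC16]{BC} L. Berger and P. Colmez, \emph{Th\'eorie de Sen et vecteurs localement analytiques}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem[CS17]{CS} A. Caraiani and P. Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017).
\bibitem[Din23]{Ding} Y. Ding, \emph{Change of weights for locally analytic representations of $\GL_2(\mathbb Q_p)$}, arXiv:2307.04332.
\bibitem[DLLZ23]{DLLZ} H. Diao, K.-W. Lan, R. Liu and X. Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. 36 (2023).
\bibitem[Jia26a]{JDiff} Y. Jiang, \emph{Differential operators on locally analytic Shimura varieties}, arXiv:2604.09116.
\bibitem[Jia26b]{JHMF} Y. Jiang, \emph{Classicality for Hilbert modular forms}, arXiv:2605.18426.
\bibitem[Jia26c]{JVin} Y. Jiang, \emph{Fontaine operators and Vinberg semigroups}, arXiv:2611.35340.
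\bibitem[JP26]{JP} Y. Jiang and L. Pan, \emph{Plectic Lie algebra action on Hilbert modular varieties}, arXiv:2609.34465.
\bibitem[Pan22a]{Pan1} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi 10 (2022).
\bibitem[Pan22b]{Pan2} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves II}, arXiv:2209.06366.
\bibitem[Pan26]{Pan3} L. Pan, \emph{Completed cohomology of Hilbert modular varieties below middle degree}, arXiv:2609.27310.
\bibitem[RC22]{RC} J. E. Rodr\'iguez Camargo, \emph{Locally analytic completed cohomology}, arXiv:2209.01057 (theorem numbers as cited in \cite{JVin}).
\bibitem[Sch13]{Sch} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013).
\bibitem[ST03]{ST} P. Schneider and J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003).
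\bibitem[Su25]{Su} B. Su, \emph{On the locally analytic $\mathrm{Ext}^1$-conjecture in the $\GL_2(L)$ case}, preprint, 2025.
\bibitem[TX16]{TX} Y. Tian and L. Xiao, \emph{$p$-adic cohomology and classicality of overconvergent Hilbert modular forms}, Ast\'erisque 382 (2016).
\bibitem[Wu24]{Wu} Z. Wu, \emph{Geometric translations of $(\varphi,\Gamma)$-modules for $\GL_2(\mathbb Q_p)$}, arXiv:2405.16637.
\end{thebibliography}
\end{document}
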